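# How Much Data Does an Inventory System Need? Optimal Distribution-Free Guarantees Beyond One Period

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study inventory control over $T$ periods when the demand distributions are known only through $n$ samples each. Demands are independent and have finite means; nothing else is assumed. Performance is measured by relative regret against the optimal policy for the true distributions. The best guarantees to date require order $T^5\log T/\varepsilon^2$ samples per period for regret $\varepsilon$, and order $T^6\log T/\varepsilon^2$ under order capacities. We show that the correct order is $T/\varepsilon^2$. With backlog cost $b$ and holding cost $h$, put $\kappa=(b+Th)(1/b+1/h)$. For every $n\ge2$, Sample Average Approximation (SAA) has expected relative regret at most $\sqrt{10\kappa/(n-1)}+2\kappa/(n-1)$. Once $n\ge\kappa$, no algorithm improves on this by more than a universal factor. We then extend the guarantee, up to one logarithm, to a class of multidimensional dynamic programs that includes capacitated systems, serial systems and lost-sales systems with lead times.

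## 1 Introduction

A manager who sets stock levels from past demand wants to know how much history is enough. A useful answer should hold for every demand distribution, since the distribution is what the manager does not know. It should also be expressed as a percentage of the optimal cost, so that it does not depend on the scale of demand.

For one period, Besbes and Mouchtaki (2023) give a complete answer. They compute the worst-case relative regret of SAA at every data size and identify a minimax algorithm. They find that very little data is needed.

Most stock, however, carries over. A unit bought by mistake may be held for the rest of the horizon, and an error about late demand changes every earlier decision. Levi, Roundy and Shmoys (2007) proved that distribution-free relative guarantees survive these effects, but their sample bound grows like $T^5$. This leaves open whether the efficiency of small samples is peculiar to the newsvendor. We determine the price of the horizon and show that SAA pays no more than is necessary.

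### 1.1 Main contributions

*Sample Average Approximation.* Theorem 1 bounds the expected relative regret of SAA in the classical multi-period model, with explicit constants, for all horizons and all $n\ge2$. The bound depends on a single number $\kappa$, which compares the largest cost that one unit can cause with the smallest cost rate.

*Optimal performance.* Theorem 2 gives a matching lower bound. The sample complexity per period is therefore
$$\Theta\!\left(\frac1{\varepsilon^2}\Big(\frac bh+T+\frac{Th}b\Big)\right),$$
with universal constants and no logarithms. For every $n$ and all sufficiently long horizons, Theorem 3 also gives the exact minimax regret and an algorithm that attains it.

*General systems.* Theorem 4 covers dynamic programs whose costs are convex functions of differences between cumulative flows. It needs no description of the optimal policy. It settles the capacitated model up to a logarithm, and it applies to models with multidimensional states.

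| Model | Best known to date | Sufficient (this paper) | Necessary (this paper) |
|---|---|---|---|
| Classical | $T^5\log T/\varepsilon^2$ | $T/\varepsilon^2$ | $T/\varepsilon^2$ |
| Order capacities | $T^6\log T/\varepsilon^2$ | $T\log(T/\varepsilon)/\varepsilon^2$ | $T/\varepsilon^2$ |
| Lost sales with lead time | none known to us | $T\log(T/\varepsilon)/\varepsilon^2$ | $T/\varepsilon^2$ |
| Serial, nonstationary | none known to us | $T\log(T/\varepsilon)/\varepsilon^2$ | $T/\varepsilon^2$ (one stage) |

**Table 1. Samples per period for relative regret $\varepsilon$.** Entries are orders of magnitude at fixed confidence, cost rates, lead times and number of stages.

### 1.2 Related literature

For the newsvendor, relative guarantees were obtained by Levi, Roundy and Shmoys (2007), sharpened by Levi, Perakis and Uichanco (2015), and made exact by Besbes and Mouchtaki (2023). Chen and Ma (2024) survey this work. Kumar and Mouchtaki (2026) extend the exact analysis to censored data.

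Closest to our work are the multi-period relative guarantees of Levi, Roundy and Shmoys (2007) and, with capacities, Cheung and Simchi-Levi (2019). Table 1 reports their orders as recorded by Xie, Ma and Xin (2026). Halman (2020) develops relative approximation schemes for sample-based dynamic programs. Zhang, Gao, Wang and Zhou (2025) give distribution-free bounds for SAA in stationary, infinite-horizon serial systems.

A second line of work treats additive regret under bounded demand. There, the optimal dependence on the horizon follows from Xie, Ma and Xin (2026), Qin, Simchi-Levi and Zhu (2026), and Han, Fan, Zhang and Zhou (2026). The last paper tracks errors in marginal values, as we do in Section 3. Additive bounds do not yield relative ones, because the optimal cost can be arbitrarily small compared with the largest possible demand.

We borrow several tools. The single-unit decomposition is due to Axsäter (1990) and Muharremoglu and Tsitsiklis (2008). Summing variances along a Bellman recursion is familiar from Azar, Munos and Kappen (2013). Section 5 uses L-convexity (Murota 2003), which Zipkin (2008) applied to lost sales, and a level-set decomposition in the spirit of Lovász (1983). Lemma 2 is an analogue of the logarithmic bounds known in isotonic regression (Zhang 2002).

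## 2 Problem Formulation

Demands $D_1,\dots,D_T$ are independent, and $D_t\sim F_t$. The class $\mathcal F$ consists of all $F=(F_1,\dots,F_T)$ with nonnegative supports and finite means. The initial inventory is $X_1=0$. In period $t$ the manager raises inventory to $Y_t\ge X_t$, and demand then leaves $X_{t+1}=Y_t-D_t$. The cost of the period is $c_t(X_{t+1})$, where
$$c_t(x)=h_tx^++b_t(-x)^+,\qquad h_t,b_t>0 .$$
A policy $\pi$ may use past demands and independent randomization. Its expected total cost is $\mathcal C(\pi,F)$, and $\mathrm{opt}(F)=\inf_\pi\mathcal C(\pi,F)$.

**Decision-making with known distributions.** Set $V_{T+1}=0$ and
$$U_t(y)=\mathbb E\big[c_t(y-D_t)+V_{t+1}(y-D_t)\big],\qquad V_t(x)=\min_{y\ge x}U_t(y).$$
These functions are convex. If $S_t$ is the smallest minimizer of $U_t$, the base-stock policy $Y_t=\max\{X_t,S_t\}$ is optimal.

**Data-driven decision-making.** An algorithm $A$ receives mutually independent samples $D_{t,1},\dots,D_{t,n}\sim F_t$ for each $t$. It returns a policy, which is run on fresh demands. SAA solves the recursion with the empirical distributions $\hat F_t$ and uses the resulting smallest minimizers $\hat S_t$.

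**Objective.** The relative regret of a policy is $\rho(\pi,F)=\mathcal C(\pi,F)/\mathrm{opt}(F)-1$, with $0/0=1$. We study
$$\mathcal R_n(A,F)=\mathbb E\,\rho(A(\text{data}),F),\qquad \mathcal R_n^*=\inf_A\sup_{F\in\mathcal F}\mathcal R_n(A,F).$$

**Notation.** A hat marks a quantity computed from the empirical distributions. Put
$$\bar b=\max_tb_t,\qquad \bar H=\sum_th_t,\qquad \omega=\frac1{\min_tb_t}+\frac1{\min_th_t},\qquad \kappa=(\bar b+\bar H)\,\omega .$$
With constant costs, $\kappa=1+b/h+T+Th/b$. Proofs are in the appendices.

## 3 Sample Average Approximation: Performance across Data Sizes and Horizons

### 3.1 Single-Unit Problems and Structural Results

Besbes and Mouchtaki write the newsvendor cost as an integral over stock levels and compare integrands. We do the same, but each integrand is now the value of a stopping problem.

Consider a unit that will be needed after $y\ge0$ further units of demand, and call $y$ its *distance*. Define
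$$p_t(y)=\mathbb P(D_t>y),\qquad a_t=b_tp_t,\qquad K_tf(y)=\mathbb E\big[f(y-D_t)\mathbf 1\{D_t\le y\}\big].$$
Let $u_t$ be the right derivative of $U_t$. By backward induction, $u_t=-b_t$ on $(-\infty,0)$, and on $[0,\infty)$
$$u_t=K_t(h_t+u_{t+1}^+)-a_t. \tag{1}$$
Here and below, functions indexed by $T+1$ vanish. In particular $S_t\ge0$, and $y<S_t$ if and only if $u_t(y)<0$.

The cost $H_t$ of ordering the unit now, and the optimal cost $W_t$ of a unit not yet ordered, satisfy
$$H_t=K_t(h_t+H_{t+1}),\qquad W_t=\min\{H_t,\ a_t+K_tW_{t+1}\}.$$
For base-stock levels $s\in\mathbb R_+^T$, define
$$w_t^s(y)=\begin{cases}H_t(y),&y<s_t,\\ a_t(y)+K_tw^s_{t+1}(y),&y\ge s_t.\end{cases} \tag{2}$$

**Proposition 1.** *The base-stock policy with levels $s$ costs $\int_0^\infty w_1^s(y)\,dy$. Moreover, $w_t^s\ge W_t$, $\ H_t-W_t=u_t^+$, and $\mathrm{opt}(F)=\int_0^\infty W_1(y)\,dy$.*

Write $w_t=w_t^{\hat S}$ for the true unit cost under SAA, and put
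$$\varepsilon_n=\sqrt{\frac{10\kappa}{n-1}}+\frac{2\kappa}{n-1},\qquad n\ge2 .$$
We distinguish two kinds of states. When ordering now is within a factor of two of optimal, we bound all future mistakes together.

**Proposition 2.** *If $H_t(y)\le2W_t(y)$, then $\mathbb E\,w_t(y)\le(1+\varepsilon_n)W_t(y)$.*

When ordering now is clearly wrong, we bound only the current mistake. We charge it to the backlog cost that the optimal policy pays in the current period. This charge handles rare demands of any size.

**Proposition 3.** *If $H_t(y)>2W_t(y)$, then $u_t(y)\,\mathbb P(y<\hat S_t)\le\dfrac{2\kappa}{n-1}\,a_t(y)$.*

### 3.2 Performance of SAA

The two propositions combine by backward induction, with no growth of the error from one period to the next.

**Theorem 1 (SAA finite-sample performance).** *For all horizons $T\ge1$, all positive cost rates and all $n\ge2$,*
$$\sup_{F\in\mathcal F}\mathcal R_n(\mathrm{SAA},F)\le\sqrt{\frac{10\kappa}{n-1}}+\frac{2\kappa}{n-1}.$$

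In particular, for $\varepsilon\le1$, any $n\ge1+14\kappa/\varepsilon^2$ ensures expected relative regret at most $\varepsilon$.

## 4 Optimal Data-Driven Performance

In this section the cost rates are constant.

### 4.1 A Matching Lower Bound

**Theorem 2 (Lower bound).** *There is a universal $c>0$ such that the following hold for all $T,b,h$.*

1. *For every $n\ge1$, $\ \mathcal R_n^*\ge c\min\{1,\sqrt{\kappa/n}\}$.*
2. *Let $\varepsilon\le c$ and $\delta<1/4$. An algorithm that achieves $\rho\le\varepsilon$ with probability at least $1-\delta$ for every $F$ needs $n\ge c\,\kappa\,\varepsilon^{-2}\log\frac1{4\delta}$.*

*If orders are limited to one unit per period, both statements hold with $\kappa$ replaced by $T\max\{b/h,h/b\}$.*

Thus $\mathcal R_n^*=\Theta(\sqrt{\kappa/n})$ for all $n\ge\kappa$, and SAA attains this order.

The terms $b/h$ and $Th/b$ in $\kappa$ come from newsvendor problems placed in the last and first periods. The term $T$ comes from an instance in which a rare later event leaves the first order stranded. Because of it, the horizon remains costly even when backlog is far more expensive than holding.

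### 4.2 An Exactly Optimal Algorithm for Long Horizons

Let $\mathcal N_n(b,h)$ denote the minimax expected relative regret of the newsvendor problem. Besbes and Mouchtaki (2023, Theorem 4) characterize it and show that it is attained by a random order statistic whose rank is independent of the data.

**Theorem 3 (Exact minimax regret).** *If $T\ge e\,n\frac bh\big(1+n\frac bh\big)$, then $\mathcal R_n^*=\mathcal N_n(b,Th)$. An optimal algorithm sets each base-stock level by applying the minimax newsvendor rule for costs $(b,Th)$ to that period's samples, independently across periods.*

This is a regime of scarce data and large regret. The proof shows that $\mathcal R_n^*\ge Th/(enb)-1$, so a term of order $\kappa/n$ cannot be avoided in Theorem 1.

## 5 General Inventory Systems

With capacities or lost sales, units interact and Proposition 1 no longer applies. We give a second argument that does not need it.

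### 5.1 Cumulative-Flow Systems

States and decisions are now vectors in $\mathbb R^{d+1}$. Their coordinates are cumulative quantities such as orders, shipments and sales. Demand is added to coordinate $0$, whose unit vector is $e_0$. Write $\mathrm{sp}(x)=\max_ix_i-\min_ix_i$.

**Definition 1.** A *cumulative-flow system* starts at $X_1=0$. At each stage $t=1,\dots,T+1$, the manager chooses $Y_t$ and pays $k_t(X_t,Y_t)$. For $t\le T$, the next state is $X_{t+1}=Y_t+D_te_0$. Each $k_t$ is a finite sum of terms $f(z_i-z_{i'})$ in the coordinates of $z=(x,y)$. Each $f$ is nonnegative, convex and piecewise linear with finitely many pieces on a closed interval, and equals $+\infty$ outside it.

The infinite values encode constraints. A trajectory is *feasible* if its cost is finite. A state is *reachable* if it ends a feasible partial trajectory for some nonnegative demands. We redefine $\omega$ for this setting as follows.

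**Assumption 1.** Every reachable state admits a decision of finite cost. There is a constant $\omega$ such that any two feasible trajectories with the same demands, and with total costs $C$ and $C'$, satisfy
$$\sum_{t=1}^T\mathrm{sp}(Y_t-Y_t')\le\omega\,(C+C').$$

An *SAA policy* is any measurable choice of minimizers in the recursion
$$\hat V_t(x)=\min_y\Big\{k_t(x,y)+\mathbb E_{D\sim\hat F_t}\hat V_{t+1}(y+De_0)\Big\},$$
where the expectation is omitted at stage $T+1$. We call $R$ a *marginal cost bound* if, for all data sets and all $t$,
$$|\hat V_t(x)-\hat V_t(x')|\le R\,\mathrm{sp}(x-x')\quad\text{for all reachable }x,x'.$$

**Lemma 1.** *Under Assumption 1, each $\hat V_t$ is submodular and is unchanged when a constant is added to all coordinates. At reachable states it is finite and the minimum is attained. The sum, over all stages and terms $f$, of the largest absolute finite slope of $f$ is a marginal cost bound.*

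### 5.2 Performance of SAA

**Theorem 4 (General systems).** *There is a universal $C$ with the following property. Consider a cumulative-flow system that satisfies Assumption 1 and has marginal cost bound $R$. Let $\kappa\ge\max\{1,R\omega\}$ and $\varepsilon,\delta\in(0,1)$. If*
$$n\ge\frac{C\kappa}{\varepsilon^2}\log\frac{2\kappa T}{\varepsilon\delta},$$
*then for every $F\in\mathcal F$, with probability at least $1-\delta$, every SAA policy has relative regret at most $\varepsilon$.*

*Samples from different periods may be dependent. If all $F_t$ coincide and a single sample of size $n$ serves all periods, $T$ can be removed from the logarithm.*

The proof cuts the difference between SAA and any competing policy into thin layers. Each layer is a feasible perturbation of SAA. Its effect on the value function is monotone in demand, so it can be estimated at a nearly parametric rate. The variances of these effects, summed over layers and periods, are controlled by the competitor's cost.

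We apply the theorem to four models. Let $c_{\min}>0$ and $c_{\max}$ be the smallest and largest cost rates, and put $\gamma=c_{\max}/c_{\min}$. Each model starts empty and allows arbitrary deterministic order capacities. Orders that cannot reach customers by period $T$ are excluded, and stock in transit is not charged. Appendix C gives the formulations.

**Corollary 1.** *Theorem 4 applies with the following values of $\kappa$.*

| Model | $\kappa$ |
|---|---|
| (a) The model of Section 2 with capacities | $\gamma T$ |
| (b) Serial system with backlog, $N$ stages and total lead time $L$ | $\gamma N^2(L+1)T$ |
| (c) Lost sales with lead time $L$ and constant rates | $2\gamma(L+1)T$ |
| (d) Model (c) with disposal at a constant positive unit cost | $\gamma(L+1)(L+2)$ |

By Theorem 2, the bound in (a) is optimal in $T$, $\gamma$ and $\varepsilon$ up to the logarithm. Comparing (c) with (d) shows why the horizon matters. Once unwanted stock can be discarded, the sample size is at most logarithmic in $T$. For stationary demand it is then independent of $T$.

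## 6 Conclusion

Carrying inventory over $T$ periods multiplies the newsvendor's data requirement by a factor of order $T$, at fixed cost rates. SAA attains this order in the classical model, and attains it up to a logarithm in a much wider class.

Our guarantees are statistical and do not address the time needed to solve the empirical program. The constants in Theorem 1 are not sharp. The exact minimax regret outside the range of Theorem 3 remains open, as does the best dependence on $L$ and $N$ in Corollary 1.

## Appendix A. Proofs for Section 3

Throughout this appendix, $m=n-1$.

**Proof of Proposition 1.** Let $Z_t=D_1+\dots+D_t$. Under levels $s$, cumulative orders are $O_t=\max_{r\le t}(s_r+Z_{r-1})$. The cost of period $t$ is
$$\int_0^\infty\big(h_t\mathbf 1\{Z_t\le y<O_t\}+b_t\mathbf 1\{O_t\le y<Z_t\}\big)\,dy .$$
Unit $y$ is ordered in the first period $r$ in which its distance $y-Z_{r-1}$ is below $s_r$. Since $O_{t+1}\ge Z_t$, it is backlogged for at most one period. Its expected cost therefore obeys (2), and Tonelli's theorem gives the cost formula.

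Backward induction gives $w^s_t\ge W_t$. If $H_{t+1}-W_{t+1}=u_{t+1}^+$, then (1) gives
$$H_t-(a_t+K_tW_{t+1})=u_t .$$
Hence $H_t-W_t=u_t^+$ for all $t$, and $W_t=w_t^S$ for the optimal levels $S$. ∎

**Proof of Proposition 2.** Write $H=H_t(y)$ and $W=W_t(y)$. For random functions $f_r$ of the distance, define
$$\langle f\rangle=\sum_{r=t}^T\big(K_t\cdots K_{r-1}\,\mathbb Ef_r\big)(y),$$
where $\mathbb E$ averages over the data and an empty product is the identity. This is an integral against a positive measure, so the Cauchy–Schwarz inequality applies. If $f_{T+1}=0$, it telescopes:
$$\langle f_r-K_rf_{r+1}\rangle=\mathbb Ef_t(y). \tag{3}$$
In particular, $\langle h(1-p)\rangle=H$.

Put
$$I_r=\mathbf 1\{\hat u_r\ge0\},\qquad \hat g_r=\hat K_r(h_r+\hat u_{r+1}^+),\qquad \bar g_r=K_r(h_r+\hat u_{r+1}^+).$$
Then $\hat u_r=\hat g_r-\hat a_r$, and $\bar g_r$ is the conditional mean of $\hat g_r$ given the samples of later periods. Jensen's inequality and backward induction in (1) give $\mathbb E\hat u_r^+\ge u_r^+$.

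*Step 1: a regret decomposition.* Let $G_r=w_r-H_r+\hat u_r^+$. Where $I_r=0$, SAA orders the unit and $G_r=0$. Where $I_r=1$, the recursions give
$$G_r=(\hat g_r-\bar g_r)+(a_r-\hat a_r)+K_rG_{r+1}.$$
Hence $G_r^+\le I_r|\hat g_r-\bar g_r|+I_r(a_r-\hat a_r)^++K_rG_{r+1}^+$. Since $W=H-u_t^+(y)\ge H-\mathbb E\hat u_t^+(y)$, identity (3) yields
$$\mathbb Ew_t(y)-W\le\mathbb EG_t(y)\le\langle I|\hat g-\bar g|\rangle+\langle I(a-\hat a)^+\rangle. \tag{4}$$

*Step 2: the number of periods in which SAA waits.* We have $I_r\hat a_r\le\hat g_r-\hat u_r^+$ and $\mathbb E\hat g_r=h_r(1-p_r)+K_r\mathbb E\hat u_{r+1}^+$. By (3),
$$\langle I\hat a\rangle\le H-\mathbb E\hat u_t^+(y)\le W. \tag{5}$$
Because $I_r\le(1-\hat p_r)+I_r\hat a_r/b_r$,
$$\langle I\rangle\le\frac H{\min_rh_r}+\frac W{\min_rb_r}\le2\omega W. \tag{6}$$

*Step 3: the error in holding costs.* At a fixed distance and given the later samples, $\hat g_r$ is an average of $n$ independent and identically distributed variables. Their mean is $\bar g_r$ and their second moment is $K_r[(h_r+\hat u_{r+1}^+)^2]$. Therefore
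$$m\,\mathbb E(\hat g_r-\bar g_r)^2=\mathbb EK_r\big[(h_r+\hat u_{r+1}^+)^2\big]-\mathbb E\hat g_r^2 .$$
Now $h_r+2\hat u_{r+1}^+\le2\bar H$ and $\hat g_r\ge\hat u_r^+$. So the right side is at most
$$2\bar Hh_r(1-p_r)+K_r\mathbb E(\hat u_{r+1}^+)^2-\mathbb E(\hat u_r^+)^2 .$$
By (3), $\langle(\hat g-\bar g)^2\rangle\le2\bar HH/m\le4\bar HW/m$. With (6) and Cauchy–Schwarz,
$$\langle I|\hat g-\bar g|\rangle\le W\sqrt{8\omega\bar H/m}. \tag{7}$$

*Step 4: the error in backlog costs.* Let $\chi_r=(a_r-\hat a_r)^2/a_r$, with $\chi_r=0$ where $a_r=0$. Then $\mathbb E\chi_r\le b_r(1-p_r)/n$, so
$$\langle\chi\rangle\le\frac{\bar bH}{n\min_rh_r}\le\frac{2\omega\bar bW}m .$$
When $\hat a<a$, we have $a-\hat a=\chi+(\hat a/a)(a-\hat a)\le\chi+\sqrt{\hat a\chi}$. By (5) and Cauchy–Schwarz,
$$\langle I(a-\hat a)^+\rangle\le W\Big(2\omega\bar b/m+\sqrt{2\omega\bar b/m}\Big). \tag{8}$$
Substitute (7) and (8) in (4), and use $\sqrt{8\bar H}+\sqrt{2\bar b}\le\sqrt{10(\bar H+\bar b)}$. ∎

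**Proof of Proposition 3.** Write $u=u_t(y)$, $H=H_t(y)$, $W=W_t(y)$ and $R=\bar b+\bar H$. By Proposition 1, $u=H-W>H/2$.

*Step 1: a mistake requires a large observation.* If $\hat u_t(y)<0$, then $b_t\hat p_t(y)>h_t(1-\hat p_t(y))$, and so $\omega\hat a_t(y)>1$. By exchangeability of the samples,
$$\mathbb P(\hat u_t(y)<0)\le\omega b_t\,\mathbb P\big(D_{t,1}>y,\ \hat u_t(y)<0\big).$$
Let $\tilde u$ be $\hat u_t(y)$ computed without the sample $D_{t,1}$. On $\{D_{t,1}>y\}$ we have $n\hat u_t(y)=m\tilde u-b_t$. Since $\tilde u$ is independent of $D_{t,1}$,
$$\mathbb P(\hat u_t(y)<0)\le\omega\,a_t(y)\,\mathbb P(\tilde u<b_t/m). \tag{9}$$

*Step 2: an unbiased lower bound on $\tilde u$.* For a demand path $(d_t,\dots,d_T)$, define
$$\xi_r(x)=-b_r\mathbf 1\{d_r>x\}+\mathbf 1\{d_r\le x\}\big(h_r+\mathbf 1\{x-d_r\ge S_{r+1}\}\,\xi_{r+1}(x-d_r)\big),$$
with $\xi_{T+1}=0$, and put $\xi=\xi_t(y)$. By (1), $\xi$ has mean $u$ under the true distributions.

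Write $\xi=\xi'-\xi''$, separating the holding terms from the backlog term. The variable $\xi'\in[0,\bar H]$ is part of the holding cost of ordering now, so $\mathbb E\xi'\le H$. The variable $\xi''\in[0,\bar b]$ is the backlog cost of the optimal rule, so $\mathbb E\xi''\le W\le H$. Hence $\mathbb E\xi^2\le RH\le2Ru$.

Let $\tilde\xi$ be the mean of $\xi$ under the product of the empirical distributions that define $\tilde u$. Replacing a positive part in (1) by multiplication with an indicator can only decrease it. By induction, $\tilde u\ge\tilde\xi$.

Following Hoeffding (1963), draw $m$ samples without replacement from each period and arrange them in $m$ paths. These paths are independent and have the true law. The average of $\xi$ over them has conditional expectation $\tilde\xi$ given the data. Thus $\mathbb E\tilde\xi=u$ and $\mathrm{Var}\,\tilde\xi\le v:=2Ru/m$.

*Step 3: conclusion.* Put $\beta=b_t/m$. Since $v\ge2\beta u$, we have $v+((u-\beta)^+)^2\ge u^2$. Cantelli's inequality gives
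$$\mathbb P(\tilde u<\beta)\le\frac v{v+((u-\beta)^+)^2}\le\frac{2R}{mu}.$$
Substitute this in (9), and recall that $y<\hat S_t$ if and only if $\hat u_t(y)<0$. ∎

**Proof of Theorem 1.** We show by backward induction that $\mathbb Ew_t-W_t\le\varepsilon_nW_t$ at every distance. Proposition 2 covers distances with $H_t\le2W_t$. At the others, $W_t=a_t+K_tW_{t+1}$. Since $w_{t+1}\ge W_{t+1}$, equation (2) gives
$$w_t-W_t\le u_t\mathbf 1\{\hat u_t<0\}+K_t(w_{t+1}-W_{t+1}).$$
By Proposition 3 and the induction hypothesis, the expectation of the right side is at most $\varepsilon_n(a_t+K_tW_{t+1})=\varepsilon_nW_t$. Integrate the inequality for $t=1$ and apply Proposition 1. ∎

## Appendix B. Proofs for Section 4

**Proof of Theorem 2.** For each $s\in(0,1/2]$ we construct instances $F^+$ and $F^-$ that differ in one period and satisfy
$$\rho(\pi,F^+)+\rho(\pi,F^-)\ge s/28\ \text{ for every }\pi,\qquad \mathrm{KL}(F^+\|F^-)\le96s^2/\kappa. \tag{10}$$

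This suffices. The Bretagnolle–Huber inequality states that $P(E^c)+Q(E)\ge\frac12e^{-\mathrm{KL}(P\|Q)}$ for every event $E$ (Tsybakov 2009, Chapter 2). Apply it to the event that the returned policy has $\rho(\pi,F^+)<s/56$. On one of the two instances, the algorithm then has regret at least $s/56$ with probability at least $\frac14e^{-96ns^2/\kappa}$. Take $s=\frac12\min\{1,\sqrt{\kappa/n}\}$ for the first claim and $s=57\varepsilon$ for the second.

*Step 1: embedded newsvendors.* We use the Bernoulli instances familiar from the one-period problem. Suppose one demand is Bernoulli with mean $p$ and all others are deterministic. Let $y$ be the expected stock level facing that demand, after clipping the level to $[0,1]$. For a fixed policy, $y$ does not depend on $p$. In each case below,
$$\mathcal C(\pi,F)\ge\beta p(1-y)+\alpha(1-p)y,\qquad \mathrm{opt}(F)=\min\{\beta p,\alpha(1-p)\}.$$

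| Model | Random demand | Other demands | $(\beta,\alpha)$ |
|---|---|---|---|
| Classical | $D_T$ | $0$ | $(b,h)$ |
| Classical or unit capacity | $D_1$ | $0$ | $(b,Th)$ |
| Unit capacity | $D_1$ | $1$ | $(Tb,h)$ |
| Lost sales, lead time $L<T$ | $D_{L+1}$ | $0$ | $(b,(T-L)h)$ |

In the third row, a backlog can never be cleared, while a surplus is absorbed in period 2.

Choose $p_\pm$ with odds $p_\pm/(1-p_\pm)=(1\pm s)o$, where $o=\alpha/\beta$. The two relative regrets are at least $s(1-y)$ and $sy$. Also,
$$\mathrm{KL}\le\frac{(p_+-p_-)^2}{p_-(1-p_-)}=\frac{4s^2o}{(1-s)(1+(1+s)o)^2}\le8s^2\min\{o,1/o\}.$$
The second and third rows prove the capacitated statement. The fourth gives the lost-sales entry of Table 1.

In the classical model, if $b<h$ then $\kappa\le4Th/b$, and the second row gives (10). If $b\ge h$, then $\kappa\le2(b/h+T)$. The first row then gives (10) whenever $T\le5$ or $T\le b/h$.

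*Step 2: stranded stock.* It remains to treat $b\ge h$, $T\ge6$ and $\kappa\le4T$. We let a rare event govern the holding time, a device that Qin, Simchi-Levi and Zhu (2026) use for value estimation. Define the demands as follows.

- $D_1=2$ with probability $p=3h/(b+3h)$, and $D_1=0$ otherwise.
- $D_2=0$ with probability $q_\pm=(1\pm s)/(T-2)$, and $D_2=1$ otherwise.
- $D_3=1$, and all later demands are zero.

By (1), $u_3=-b$ on $[0,1)$ and $u_3=(T-2)h$ on $[1,\infty)$. On $[1,2)$ it follows that $u_2=(2\pm s)h$, and
$$u_1=-bp+(1-p)(3\pm s)h=\pm sh(1-p).$$
Every policy costs at least $\mathbb EU_1(Y_1)$. Let $y$ be the expectation of $Y_1$ clipped to $[1,2]$. By convexity of $U_1$, the two additive regrets are at least $sh(1-p)(y-1)$ and $sh(1-p)(2-y)$. Their sum is at least $sh/4$.

The levels $(0,1,1,0,\dots,0)$ cost $2bp+hq_\pm\le7h$, so the relative regrets sum to at least $s/28$. Finally,
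$$\mathrm{KL}\le\frac{(q_+-q_-)^2}{q_-(1-q_-)}\le\frac{16s^2}T .$$
This proves (10). ∎

**Proof of Theorem 3.** Put $r=\mathcal N_n(b,Th)$. When $D_2=\dots=D_T=0$, the optimal cost is that of the newsvendor with rates $(b,Th)$, and every policy pays at least the newsvendor cost of its first order. Hence $\mathcal R_n^*\ge r$.

Under the minimax order-statistic rule, the probability that the chosen level exceeds $y$ depends only on $p=\mathbb P(D>y)$. Call it $\lambda$, and note that $\lambda\ge p^n$. The rule's guarantee for Bernoulli demand with mean $p$ gives
$$\lambda(1-p)Th+(1-\lambda)bp\le(1+r)bp. \tag{11}$$
Consequently
$$1+r\ge\frac{Th}b\sup_{0<p<1}p^{n-1}(1-p)\ge\frac{Th}{enb}.$$
The hypothesis on $T$ now yields $r\ge nb/h$, and so
$$(1-\lambda)bp\le n(1-p)b\le r(1-p)h. \tag{12}$$

Let $\bar w_t$ be the expected unit cost under the stated algorithm, and suppose $\bar w_{t+1}\le(1+r)W_{t+1}$. Fix a distance and put $Q=K_tW_{t+1}$. The levels are independent across periods, so
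$$\bar w_t\le\lambda H_t+(1-\lambda)\big(bp+(1+r)Q\big).$$
By (11) and $H_t\le(1-p)Th$, this is at most $(1+r)(bp+Q)$. By (12) and $(1-p)h+Q\le H_t$, it is also at most
$$\lambda H_t+(1-\lambda)Q+r\big((1-p)h+Q\big)\le(1+r)H_t .$$
Thus $\bar w_t\le(1+r)W_t$. Induction and Proposition 1 complete the proof. ∎

## Appendix C. Proofs for Section 5

**Proof of Lemma 1.** A convex function of a difference of two coordinates is submodular and invariant under adding a constant to all coordinates. Both properties are preserved by nonnegative sums, shifts and partial minimization (Topkis 1978). All functions in the recursion are polyhedral and nonnegative, so finite minima are attained. Finiteness at reachable states follows from Assumption 1 by backward induction.

Let $x,x'$ be reachable at stage $t$, and let $\alpha$ and $\beta$ be the smallest and largest coordinates of $x'-x$. Take $y$ optimal at $x$ and $y''$ feasible at $x'$. With $z=(x,y)$, put
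$$z'=\big((x',y'')\vee(z+\alpha\mathbf 1)\big)\wedge(z+\beta\mathbf 1).$$
The domain of $k_t$ is a lattice invariant under adding constants. So $z'=(x',y')$ for some feasible $y'$, and $\mathrm{sp}(z'-z)\le\mathrm{sp}(x'-x)$. The argument of each cost term therefore moves by at most $\mathrm{sp}(x'-x)$. For every demand, the difference of the next states also has span at most $\mathrm{sp}(x'-x)$. Backward induction and symmetry give the marginal cost bound. ∎

The only concentration result we need is the following, proved in Appendix D. We write $P\varphi=\int\varphi\,dP$.

**Lemma 2.** *There is a universal $C_0$ with the following property. Let $\hat P$ be the empirical distribution of $n$ independent samples from a distribution $P$ on $\mathbb R_+$. Let $\beta\in(0,1)$ and $\Lambda=C_0\log(2n/\beta)$. With probability at least $1-\beta$, simultaneously for all $M>0$ and all monotone $\varphi:\mathbb R_+\to[-M,M]$,*
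$$|\hat P\varphi-P\varphi|\le\sqrt{\Lambda\,\mathrm{Var}_P(\varphi)/n}+\Lambda M/n .$$

**Proof of Theorem 4.** Write $P_t$ and $\hat P_t$ for the true and empirical laws of period $t$. Apply Lemma 2 in each period with $\beta=\delta/T$. For a single shared sample, apply it once with $\beta=\delta$. Fix data for which its conclusion holds in every period. If $C$ is large enough, the hypothesis on $n$ gives
$$\alpha:=\kappa\Lambda/n\le\varepsilon^2/64 .$$
From now on, expectations concern only fresh demands and policy randomization.

Let $(\hat X_t,\hat Y_t)$ be the trajectory of an SAA policy under the true demands, and let $J_{\rm SAA}$ be its expected cost. This cost is finite. Indeed, replacing $\hat P_t$ by $P_t$ changes the continuation value by at most $R$ times the sum of their means. Let $(X_t,Y_t)$ be the trajectory, under the same demands, of any policy with finite expected cost $J$. We show that $J_{\rm SAA}\le(1+\varepsilon)J$.

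*Step 1: layers.* Fix $\tau>0$ and put $M=R\tau$. For $j\in\mathbb Z$, let $\Pi_j$ be the projection onto $[j\tau,(j+1)\tau]$ and put $\theta_j(z)=\Pi_j(z)-\Pi_j(0)$. The functions $\theta_j$ are nondecreasing and sum to the identity. Applying them coordinatewise, define
$$X_t^j=\hat X_t+\theta_j(X_t-\hat X_t),\qquad Y_t^j=\hat Y_t+\theta_j(Y_t-\hat Y_t).$$
Then $X_1^j=0$ and $X^j_{t+1}=Y^j_t+D_te_0$.

Consider a cost term $f$ whose argument is $\hat z$ under SAA and $z$ under the competitor. In layer $j$ its argument is $\hat z+\lambda_j(z-\hat z)$, for weights $\lambda_j\ge0$ that sum to one. By convexity, its value exceeds $f(\hat z)$ by at most $\lambda_j(f(z)-f(\hat z))$. So every layer is feasible. Moreover, the differences $\Gamma_{tj}=k_t(X_t^j,Y_t^j)-k_t(\hat X_t,\hat Y_t)$ satisfy
$$\sum_{t,j}\mathbb E\,\Gamma_{tj}^+\le J,\qquad \sum_{t,j}\mathbb E\,\Gamma_{tj}\le J-J_{\rm SAA}. \tag{13}$$
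The first inequality uses $f\ge0$, and it justifies exchanging sums and expectations in the second.

*Step 2: the Bellman inequality in one layer.* Define
$$\Delta_{tj}=\hat V_t(X_t^j)-\hat V_t(\hat X_t),\qquad \varphi_{tj}(z)=\hat V_{t+1}(Y_t^j+ze_0)-\hat V_{t+1}(\hat Y_t+ze_0),$$
with $\varphi_{T+1,j}=0$ and $\Delta_{T+2,j}=0$. All these quantities lie in $[-M,M]$, and $\Delta_{1j}=0$. Given the history before demand $t$, the variable $\Delta_{t+1,j}=\varphi_{tj}(D_t)$ has mean $P_t\varphi_{tj}$. Call its conditional variance $\sigma^2_{tj}$.

Put $\eta_{tj}=|\hat P_t\varphi_{tj}-P_t\varphi_{tj}|$ and $\mathcal E=\sum_{t,j}\mathbb E\eta_{tj}$. SAA attains the minimum in the empirical recursion, so
$$\Delta_{tj}\le\Gamma_{tj}+P_t\varphi_{tj}+\eta_{tj}. \tag{14}$$
Take expectations and sum over $t$, then over $j$. By (13),
$$J_{\rm SAA}\le J+\mathcal E. \tag{15}$$

*Step 3: total variance.* The function $(z+M)^2$ is nondecreasing and $4M$-Lipschitz on $[-M,M]$. Hence (14) gives
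$$\begin{aligned}\mathbb E\sigma_{tj}^2&=\mathbb E(\Delta_{t+1,j}+M)^2-\mathbb E(P_t\varphi_{tj}+M)^2\\&\le\mathbb E(\Delta_{t+1,j}+M)^2-\mathbb E(\Delta_{tj}+M)^2+4M\,\mathbb E(\Gamma^+_{tj}+\eta_{tj}).\end{aligned}$$
The squares cancel when we sum over $t$. Therefore
$$\sum_{t,j}\mathbb E\sigma_{tj}^2\le4M(J+\mathcal E). \tag{16}$$

*Step 4: active layers and monotonicity.* For $t\le T$, call $(t,j)$ *active* if $v=Y_t^j-\hat Y_t$ is not a constant vector. Inactive pairs have $\varphi_{tj}=0$ by Lemma 1. In period $t$, at most $\mathrm{sp}(Y_t-\hat Y_t)/\tau+2$ layers are active. By Assumption 1, the expected number $\nu$ of active pairs satisfies
$$M\nu\le\kappa(J+J_{\rm SAA})+2TM. \tag{17}$$
In particular, $\mathcal E\le2M\nu<\infty$.

For each $t$, coordinate $0$ of $Y_t-\hat Y_t$ lies in the open interval $(j\tau,(j+1)\tau)$ for at most one $j$. For that $j$ we use $\eta_{tj}\le2M$. For every other $j$, the coordinate $v_0$ is the smallest or the largest coordinate of $v$. Subtracting $v_0\mathbf 1$ from $v$ leaves $\varphi_{tj}$ unchanged. We may therefore assume that $v_0=0$ and that $v\ge0$ or $v\le0$. Submodularity of $\hat V_{t+1}$ then makes $\varphi_{tj}$ monotone, and Lemma 2 applies to it.

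*Step 5: conclusion.* Sum the bounds on $\eta_{tj}$ over active pairs. Cauchy–Schwarz and (16) give
$$\mathcal E\le\sqrt{\frac{4\Lambda M\nu\,(J+\mathcal E)}n}+\frac{\Lambda M\nu}n+2TM .$$
By (15) and (17),
$$\mathcal E\le(2\sqrt\alpha+\alpha)\,(2J+\mathcal E+2TM/\kappa)+2TM .$$
Since $\alpha\le1/64$, we have $2\sqrt\alpha+\alpha\le2.2\sqrt\alpha<0.44$. Rearranging gives $\mathcal E\le8\sqrt\alpha\,J+6TM$. By (15),
$$J_{\rm SAA}\le(1+\varepsilon)J+6TR\tau .$$
Let $\tau\to0$ and take the infimum over competitors. ∎

**Proof of Corollary 1.** For two feasible trajectories with the same demands, write $[Q]$ for the absolute difference between their values of a quantity $Q$. Copying a coordinate from one stage to the next is a difference constraint, and so is a capacity. Cumulative quantities with nonpositive time index are zero.

*Serial systems, (a) and (b).* Stage $i$ has lead time $L_i$ and cumulative orders $O^i_t$. It is supplied by stage $i+1$, and stage $N$ orders from an outside source. The vector $Y_t$ lists the cumulative demand $Z_{t-1}$, in coordinate $0$, and all $O^i_s$ with $t-L_i\le s\le t$. The inventories
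$$I^1_t=O^1_{t-L_1}-Z_t,\qquad I^i_t=O^i_{t-L_i}-O^{i-1}_t\ge0\quad(i\ge2)$$
are differences of coordinates. Stage 1 pays $c_t(I^1_t)$ and the other stages pay linear holding costs. Ordering nothing is always feasible. Lemma 1 gives $R=NTc_{\max}$.

Put $\ell_i=L_1+\dots+L_i$ and $\ell_0=0$. Stage $i$ stops ordering after period $T-\ell_i$. For $1\le s\le T-\ell_i$,
$$O^i_s=Z_{s+\ell_i}+\sum_{k\le i}I^k_{s+\ell_i-\ell_{k-1}} .$$
Hence $\sum_{s\le T-\ell_i}[O^i_s]\le(C+C')/c_{\min}$. Each of these counts, including its copies after ordering stops, appears in at most $L+1$ of the vectors $Y_1,\dots,Y_T$. The span of $Y_t-Y'_t$ is at most the sum of $[O^i_s]$ over the distinct counts that appear. So $\omega=N(L+1)/c_{\min}$ is valid. This proves (b), and (a) is the case $N=1$, $L=0$.

*Lost sales, (c).* Let $A_t$ be cumulative sales, and take $Y_t=(A_{t-1},O_{t-L},\dots,O_t)$. Coordinate $0$ of $X_{t+1}$ is $A_{t-1}+D_t$. Thus the lost demand and the ending stock,
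$$\ell_t=A_{t-1}+D_t-A_t\ge0,\qquad I_t=O_{t-L}-A_t\ge0,$$
are differences of coordinates at stage $t+1$. They cost $b\ell_t+hI_t$. A feasible decision always exists, and Lemma 1 gives $R=2Tc_{\max}$.

This formulation lets the manager choose any $A_t\le\min\{A_{t-1}+D_t,O_{t-L}\}$. For given orders, the total cost $h\sum_t(O_{t-L}-A_t)+b(Z_T-A_T)$ decreases in every $A_t$. Selling as much as possible maximizes all $A_t$ at once, from any state. So the optimal cost is that of the usual lost-sales model, and the usual SAA policy is an SAA policy here.

For $t\le s\le\min\{t+L,T\}$,
$$O_{s-L}-A_{t-1}=I_s+\sum_{r=t}^s(D_r-\ell_r).$$
Any remaining coordinates of $Y_t$ are copies of $O_{T-L}$. Therefore
$$\mathrm{sp}(Y_t-Y_t')\le\sum_{s=t}^{\min\{t+L,T\}}\big([I_s]+[\ell_s]\big),$$
and $\omega=(L+1)/c_{\min}$ is valid.

*Disposal, (d).* Allow $\ell_t<0$, and charge the disposal rate on $-\ell_t$. The same $\omega$ is valid.

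To bound $R$, let $x,x'$ be reachable at stage $t$. Let $\alpha$ be the smallest coordinate of $x'-x$, and let $\beta$ be its coordinate for $O_{t-1}$. From $x'$, copy the order quantities of an empirically optimal policy started at $x$. Set $A'_s=A_s+\alpha$ for $t-1\le s<t-1+L$, and $A'_s=A_s+\beta$ afterwards.

This is feasible. Ending stock rises by at most $\mathrm{sp}(x'-x)$ in at most $L$ periods and is otherwise unchanged. The quantity $\ell_s$ changes in at most two periods, each time by at most $\mathrm{sp}(x'-x)$. Hence $R=(L+2)c_{\max}$ is a marginal cost bound. ∎

## Appendix D. Proof of the Auxiliary Result

**Proof of Lemma 2.** By the quantile transformation, it suffices to treat the uniform distribution $P$ on $(0,1)$. Put $x=\log(2n/\beta)$ and $s=\sqrt{x/n}$. Let $\mathcal G$ be the class of nonincreasing $g:(0,1)\to[0,1/s]$ with $Pg^2\le1$, and let
$$Z=\sup_{g\in\mathcal G}|\hat Pg-Pg|.$$
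Approximation by step functions reduces this supremum to a countable one.

*Step 1: the mean of $Z$.* Let $\mu_j=\sup_{v\le2^{-j}}|\hat P(0,v]-v|$. The process $(\hat P(0,v]-v)/(1-v)$ is a martingale in $v$ with variance $v/(n(1-v))$. Doob's inequality gives $\mathbb E\mu_j^2\le8\cdot2^{-j}/n$ for $j\ge1$. Reflection about $1/2$ gives the same bound for $j=0$.

Write $g=\int_0^{1/s}\mathbf 1\{g>r\}\,dr$. Each level set is an interval starting at $0$. If its length lies in $(2^{-j-1},2^{-j}]$, then $r<g(2^{-j-1})$. With $k=\lceil\log_2(2n)\rceil\le3x$, we obtain
$$|\hat Pg-Pg|\le\sum_{j=0}^{k-1}\mu_j\,g(2^{-j-1})+\mu_k/s .$$
Monotonicity gives $\sum_j2^{-j-2}g(2^{-j-1})^2\le Pg^2\le1$. By Cauchy–Schwarz,
$$\mathbb EZ\le\Big(\sum_{j=0}^{k-1}2^{j+2}\,\mathbb E\mu_j^2\Big)^{1/2}+\frac{\mathbb E\mu_k}s\le\sqrt{\frac{32k}n}+\frac2{ns}\le13s .$$

*Step 2: concentration.* We use the following consequence of Bousquet's (2002) inequality. If all functions in a countable class satisfy $|g-Pg|\le B$ and $\mathrm{Var}_P(g)\le1$, then with probability at least $1-e^{-x}$,
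$$Z\le2\,\mathbb EZ+\sqrt{2x/n}+4Bx/(3n).$$
With $B=1/s$, this gives $Z\le29s$ with probability at least $1-\beta/2$. The same holds for nondecreasing functions. Suppose both events occur.

*Step 3: rescaling.* Let $\varphi$ be monotone, with $|\varphi|\le M$ and variance $\sigma^2$. The positive and negative parts of $\varphi-P\varphi$ are monotone, bounded by $2M$, and have second moments at most $\sigma^2$. After division by $\sigma+2Ms$, each belongs to one of the two classes. Hence
$$|\hat P\varphi-P\varphi|\le58\,s\,(\sigma+2Ms),$$
which proves the lemma with $C_0=58^2$. ∎
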